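\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\pos}[1]{\{#1\}_{+}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Temperature dependent resistivity of 2D electrons in an in-plane magnetic field: Analytic solution of the screening theory through the point of full spin polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann theory of 2D transport limited by screened charged impurities is solved to first order in temperature, with an error bound that is uniform in the in-plane field. The solution includes the neighborhood of the full polarization field $B_s$, where the minority spins are nondegenerate and the usual low-temperature expansions fail. For a thin layer with any screening strength and any spacer, we prove that the relative temperature coefficient of the resistivity has its global minimum at $B_s$. For strong screening the coefficient, in units of the inverse Fermi temperature of the polarized gas, is 4 at $B=0$, 6 just below $B_s$, between 0.80 and 0.88 at $B_s$, and 2 above $B_s$. For weak screening or remote doping it is negative at $B_s$. We also obtain bounds valid for arbitrary electron-electron collisions, and a parameter-free relation between the dip at $B_s$ and the zero-temperature magnetoconductance when static exchange is included.
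\end{abstract}

\maketitle

\section{Introduction}

The resistivity $\rho$ of a dilute, high-mobility 2D electron system rises steeply with temperature $T$, and a magnetic field $B$ parallel to the layer strongly modifies this metallic behavior \cite{review}. In Si MOSFETs well inside the metallic regime, three features are observed \cite{tsui,shashkin}: (1) $\rho$ grows with $B$ until the spins are fully polarized at $B=B_s$; (2) the temperature dependence almost disappears close to $B_s$; (3) it returns, with reduced strength, at higher fields.

The screening theory attributes these effects to changes in the screening of charged impurities. Its linear temperature dependence at $B=0$ \cite{linear,DH04} and its magnetoresistance at $T=0$ \cite{DG} have long been known analytically. Shashkin {\it et al.} \cite{shashkin} proposed that feature (2) results from thermally excited minority spins, which offset the thermal loss of screening. Das Sarma and Hwang \cite{DH05} evaluated $\rho(T,B)$ numerically in the Boltzmann theory with random phase approximation (RPA) screening. They found the metallicity to be strongest at $B=0$, weakest near $B_s$, and intermediate at $B\gg B_s$, and they argued that this holds in all 2D systems. The most recent treatment, by Babbar and Das Sarma \cite{BD}, gives the chemical potentials in closed form and expands $\rho(0,B)$ for $B\ll B_s$, but it too evaluates $\rho(T,B)$ numerically. The interaction theory of Zala, Narozhny, and Aleiner \cite{ZNA} describes the weak-field crossover at $g\mu_BB\sim T$, and it requires each occupied band to be degenerate. The Fermi liquid theory near $B_s$ \cite{ZNAF} addresses thermodynamics in the limit $T\to0$. To our knowledge there is no analytic transport theory for $g\mu_B|B-B_s|\lesssim T$, which is where feature (2) occurs.

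In this paper we provide that theory. (1) We solve the model of Ref.~\cite{DH05}, at fixed valley degeneracy, to first order in $T$ for all fields at once and for general form factors. (2) We prove that the relative temperature coefficient is smallest at $B_s$, and we evaluate it there. (3) We show that the coefficient need not be largest at $B=0$, and that its {\it magnitude} need not be smallest at $B_s$. (4) We add electron-electron collisions of arbitrary strength, and separately static exchange and correlation. As in Ref.~\cite{DH05}, impurities are treated in the Born approximation, and weak localization and orbital coupling are left out.

Section II derives the low-temperature expansion, and Sec.~III gives its consequences. Section IV treats collisions and exchange and compares with experiment. Section V concludes.

\section{Theory}

We set $\hbar=k_B=1$. Let $\nu=g_vm/2\pi$ be the density of states per spin, and let $E=n/\nu=g\mu_BB_s$ and $k_0=\sqrt{2mE}$ be the Fermi energy and wave vector of the polarized gas. Energies are measured in units of $E$, and $t=T/E$, $b=B/B_s$, $u=q/2k_0$. The spin fractions $x_j=n_j/n$ ($j=\pm$) and chemical potentials obey
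\begin{equation}
x_j=t\ln(1+e^{\mu_j/t}),\qquad x_++x_-=1,\qquad \mu_+-\mu_-=b .
\label{eq}
\end{equation}
We write $x=x_-$, $\pos{y}=\max(y,0)$, and $\psi(y)=\pos{y}^{1/2}$.

It is convenient to regard thermal averages as averages over the random energy $\xi_j=\pos{\mu_j+t\zeta}$, where $\zeta$ has probability density $1/[4\cosh^2(\zeta/2)]$. An overbar denotes this average, so that $\overline{\xi_j}=x_j$. The static polarizability of band $j$, in units of $\nu$, is \cite{maldague}
\begin{equation}
p_j(u)=1-\overline{\psi(1-\xi_j/u^2)}=\int_0^1 f_j\big(u^2(1-v^2)\big)\,dv ,
\label{p}
\end{equation}
where $f_j$ is the Fermi function. The squared screened impurity potential is proportional to
\begin{equation}
W(u,p)=\frac{w(u)}{[a(u)+p]^2},\qquad p=p_+(u)+p_-(u).
\end{equation}
Here $a=q/(q_1{\cal F})$, $q_1=2\pi e^2\nu/\kappa$, and $w=\int dz\,N_i(z){\cal F}_i^2/{\cal F}^2$. The functions ${\cal F}(q)$ and ${\cal F}_i(q,z)$ are the electron-electron and electron-impurity form factors, and $N_i$ is the impurity density. Apart from factors independent of $T$ and $B$, the transport rate and conductivity of Ref.~\cite{DH05} are
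\begin{equation}
\Gamma(\epsilon)=\av{W|_{u=\sqrt{\epsilon r}}},\qquad
\sigma=\sigma_++\sigma_-,\qquad \sigma_j=\overline{\xi_j/\Gamma(\xi_j)} .
\label{model}
\end{equation}
The brackets average over $r=\sin^2\phi$, where $2\phi$ is the scattering angle:
\begin{equation}
\av{\cdots}=\frac2\pi\int_0^1dr\sqrt{\frac r{1-r}}\,(\cdots)=\frac4\pi\int_0^{\pi/2}d\phi\,\sin^2\!\phi\,(\cdots).
\end{equation}

We assume that $w>0$ and $a\ge0$ are twice continuously differentiable for $u\ge0$, that $a(0)=0$, and that $w$ grows at most as a power. Since $x_+\ge1/2$, Eq.~(\ref{p}) gives $p_+\ge1/10$ for $u\le\sqrt2$ and small $t$. On this range $W$ is bounded away from zero and has bounded derivatives through second order. It follows that $1/\Gamma(\epsilon)\le C(1+\epsilon)^{3/2}$. Also $p_+\ge 1/[C(1+u^2)]$, so $\Gamma$ grows at most as a power. The far tails of all thermal averages are therefore exponentially small. Throughout, the constants $C$ and those in error terms depend on $w$ and $a$, but not on $t$ or $b$.

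At $t=0$ and given $x$, the conductivity is $\sigma^0(x)=\sum_jx_j/\Gamma_j$, with
\begin{equation}
\Gamma_+=\Big\langle W\Big(\sqrt{x_+r},\,2-\psi\Big(1-\frac{x_-}{x_+r}\Big)\Big)\Big\rangle,\qquad
\Gamma_-=\av{W(\sqrt{x_-r},2)} .
\end{equation}
The values of $p$ at backscattering are $P_+=2-\sqrt{1-x_-/x_+}$ and $P_-=2$. We define
\begin{equation}
c_j(x)=\frac{2w(\sqrt{x_j})}{[a(\sqrt{x_j})+P_j]^3\,\Gamma_j^2}.
\end{equation}

Consider first a degenerate band $j$, for which $\tau=t/x_j$ is small. A Sommerfeld expansion cannot be used, because the polarizabilities have square root singularities. We expand instead about the $t=0$ state with the same $x$. Restrict the energy $\xi=\xi_j$ of the scattered electron to $|\xi-\mu_j|\le x_j/4$; the relative error is exponentially small in $1/\tau$. Let $\xi'_k$ be the independent energy that enters $p_k$, and put
\[
R_k=x_k/x_j,\qquad \theta_k=\xi'_k/\xi-R_k,\qquad
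\Delta_k(r)=\psi(r-R_k-\theta_k)-\psi(r-R_k).
\]
At fixed $r$, the change of $p_k$ from its reference value is $-\Delta_k/\sqrt r$, averaged over $\xi_k'$. If $R_k>3$, then $\Delta_k=0$ except with exponentially small probability, and this $k$ can be dropped. Otherwise $\overline{\theta_k}$ and $\overline{\theta_k^2}$ are both $O(\tau^2)$, because $\xi_k'$ has mean $x_k$ and variance $O(t^2)$. This is true even if band $k$ is nondegenerate.

We need three elementary facts:
\begin{align}
\frac2\pi\int_0^1\frac{\psi(r-R)}{\sqrt{1-r}}\,dr&=\pos{1-R}\qquad(R\ge0),\label{f1}\\
\int_0^1\frac{\Delta_k^2\,dr}{\sqrt{r(1-r)}}&\le C|\theta_k|^{3/2},\label{f2}\\
\int_0^1|\Delta_k+\theta_k\psi'(r-R_k)|\,dr&\le C|\theta_k|^{3/2}.\label{f3}
\end{align}
Equation (\ref{f1}) is a beta integral. For Eq.~(\ref{f2}), use $\Delta_k^2\le\min(|\theta_k|,\theta_k^2/|r-R_k|)$ and bound the weight by $r^{-1/2}+(1-r)^{-1/2}$. Each resulting integral, extended to the real line, is largest when $R_k$ lies at the singularity of the weight, and it then equals $8|\theta_k|^{3/2}$. For Eq.~(\ref{f3}), extend the integral to the real line and rescale $r-R_k$ by $|\theta_k|$. The rescaled integrand has an inverse square root singularity and a tail with exponent $-3/2$, so it is integrable.

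Let $H(r)=-\partial_pW$ at the reference arguments. Taylor's theorem, with Eq.~(\ref{f2}) for the remainder, gives
\begin{equation}
\overline{\Gamma(\xi)}-\Gamma_j=\av{\sqrt r\,\partial_uW}\;\overline{\sqrt\xi-\sqrt{x_j}}
+\sum_k\frac2\pi\int_0^1\frac{H(r)\,\overline{\Delta_k}}{\sqrt{1-r}}\,dr+O(\tau^{3/2}).
\label{taylor}
\end{equation}
The first term is $O(\tau^2)$. In the second, $|H(r)-H(1)|\le C\sqrt{1-r}$ for all $R_k$. Replacing $H(r)$ by $H(1)$ thus costs at most $C\int_0^1|\overline{\Delta_k}|\,dr$, which is $O(\tau^{3/2})$ by Eq.~(\ref{f3}) and $\overline{\theta_k}=O(\tau^2)$. By Eq.~(\ref{f1}), the coefficient of $H(1)$ is the average of $\pos{1-R_k-\theta_k}-\pos{1-R_k}$. This quantity is $\pos{\xi-\xi_k'}/\xi$ for $R_k\ge1$, and $\pos{\xi_k'-\xi}/\xi-\theta_k$ for $R_k<1$. In both cases its average is $\tau\Phi(|\mu_j-\mu_k|/t)+O(\tau^2)$, where
\begin{equation}
\Phi(y)=\overline{\pos{\zeta-\zeta'-y}}=\int_{-\infty}^{\infty}\frac{dv}{(1+e^{v+y})(1+e^{-v})}=\frac y{e^y-1}.
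\end{equation}
Finally, $\Delta_k$ has one sign as a function of $r$, so Eq.~(\ref{f1}) gives $\av{|\Delta_k|/\sqrt r}\le|\theta_k|$. The mean square of $\Gamma(\xi)-\Gamma_j$ is therefore $O(\tau^2)$. Expanding $\xi/\Gamma(\xi)$ and using $H(1)/\Gamma_j^2=c_j$, we obtain
\begin{equation}
\sigma_j=\frac{x_j}{\Gamma_j}-t\,c_j\,[1+\Phi(b/t)]+O(t^{3/2}x_j^{-1/2}).
\label{deg}
\end{equation}
For the majority band this holds at every field, with error $O(t^{3/2})$.

Consider next a nearly empty minority band, $x\le1/8$, of arbitrary degeneracy. Put
\[
\eta=\mu_-/t,\qquad f(\epsilon)=\frac1{1+e^{\epsilon-\eta}},\qquad f_0=f(0),\qquad L=\ln(1+e^\eta),
\]
so that $x=tL$. Energies $\xi_->1/4$ contribute an exponentially small amount. For $\xi_-\le1/4$ we have $p_+=1$ to exponential accuracy, and setting the first argument of $W$ to zero changes $\Gamma$ by a relative amount $O(\sqrt{\xi_-})$. The dependence on $p_-$ must be kept in full. Rescaling energies by $t$ gives
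\begin{equation}
\sigma_-=t\,S(\eta)/w(0)+O\big((x+t)^{3/2}\big),
\label{nondeg}
\end{equation}
where
\begin{equation}
S=\int_0^\infty\frac{\epsilon|f'(\epsilon)|}{\gamma(\epsilon)}\,d\epsilon,\qquad
\gamma(\epsilon)=\av{[1+\lambda P(\epsilon r)]^{-2}},\qquad
P(y)=\int_0^1f\big(y(1-v^2)\big)\,dv .
\label{S}
\end{equation}
In the RPA, $\lambda=1$. We allow $0\le\lambda\le1$ when deriving properties of $S$, since Sec.~IV needs them. The function $S$ does not depend on the form factors or the impurity distribution.

The two estimates can now be joined. For $\lambda=1$ let $\Psi(\eta)=L-S/4$. It vanishes as $\eta\to-\infty$, since $0\le S\le4L$. The derivation of Eq.~(\ref{deg}), applied to a single band with kernel $(1+p_-)^{-2}$, gives $S=4L-4+O(L^{-1/2})$ for large $L$. Thus $\Psi$ is bounded and $\Psi=1+O(L^{-1/2})$. For small $x$, both $1/\Gamma_-$ and $c_-$ equal $4/w(0)+O(\sqrt x)$, and $\Phi(b/t)$ is exponentially small. We use Eq.~(\ref{deg}) for the minority band when $x\ge t^{3/4}$, and Eq.~(\ref{nondeg}) otherwise. The result is that, {\it uniformly for all $b\ge0$,}
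\begin{equation}
\sigma(t,b)=\sigma^0(x)-t\big[(c_++c_-)\Phi(b/t)+c_++c_-\Psi(\eta)\big]+O(t^{9/8}).
\label{main}
\end{equation}
Here $x$ and $\eta$ are the finite-temperature solutions of Eq.~(\ref{eq}). The error is $O(t^{3/2})$ if $x$ stays away from zero or if $x=O(t)$. The function $\Phi$ describes the decoupling of the two spin bands in weak fields and is the Hartree counterpart of the crossover in Ref.~\cite{ZNA}. The function $\Psi$ describes the disappearance of the minority Fermi surface.

Two properties of $\sigma^0$ will be needed. First, it is Lipschitz continuous on $0\le x\le1/2$. For the majority term this follows from $\av{|\Delta_k|/\sqrt r}\le|\theta_k|$, and for the minority term from the boundedness of $x\,d\Gamma_-/dx$. Second, it has a finite slope at $x=0$. To find the slope, expand $\Gamma_+$ as in Eq.~(\ref{taylor}) about $x=0$, with $R_-=0$ and $\theta_-=x/(1-x)$. We may replace $\Delta_-$ by $-\theta_-/(2\sqrt r)$, since the difference is controlled by Eq.~(\ref{f3}) for $r<1/2$ and is $O(x^2)$ for $r>1/2$. With $W_1(u)=W(u,1)$, $u=\sqrt r$, and $\Gamma_\infty=\av{W_1}$, this gives
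\begin{gather}
\Gamma_\infty\,\sigma^0(x)=1+(K+4M)\,x+O(x^{3/2}),\label{kink}\\
K=-1+\frac1{\Gamma_\infty}\Big\langle\frac{uW_1'}2+\frac{W_1}{(1+a)u^2}\Big\rangle,\qquad M=\frac{\Gamma_\infty}{w(0)} .
\label{K}
\end{gather}
The term $Kx$ is the change in the majority conductivity, and $4Mx$ is the minority conductivity.

The function $S$ can be bounded closely without numerical integration. Let $v$ be uniform on $[0,1]$ and let $r$ have the weight $\av{\cdots}$. The probability that $\varrho=r(1-v^2)$ exceeds $R$ is $\av{\psi(1-R/r)}$, which equals $1-R$ by Eq.~(\ref{f1}). Hence {\it $\varrho$ is uniform on $[0,1]$}, and $\epsilon\av{P(\epsilon r)}=\int_0^\epsilon f$. Integration by parts, with $f^2=f+f'$, then gives
\[
\int_0^\infty\epsilon|f'|\,d\epsilon=L,\qquad \int_0^\infty\epsilon|f'|\av{P}\,d\epsilon=L-f_0 .
\]
Define $\tilde S=\int_0^\infty\epsilon|f'|\gamma\,d\epsilon$. The Cauchy-Schwarz inequality gives $S\ge L^2/\tilde S$ and $1/\gamma\le\av{(1+\lambda P)^2}$. We bound the convex functions $(1+\lambda P)^{\pm2}$ from above by their chords on $0\le P\le f_0$, and bound $\tilde S$ from below by Jensen's inequality. With $Q=\lambda(2+\lambda f_0)$, we find
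\begin{gather}
\frac{L^2}{\tilde S}\le S\le L+Q(L-f_0),\label{bS}\\
\frac{L}{[1+\lambda(1-f_0/L)]^2}\le\tilde S\le L-\frac{Q(L-f_0)}{(1+\lambda f_0)^2}.\label{bSt}
\end{gather}

\section{Results}

We measure metallicity by the relative temperature coefficient
\begin{equation}
A(t,b)=\frac{\sigma(0,b)-\sigma(t,b)}{t\,\sigma(0,b)},\qquad \sigma(0,b)=\sigma^0\big(\tfrac12\pos{1-b}\big).
\end{equation}
At fixed field it tends to $E\,d\ln\rho/dT$ as $T\to0$, which is $E$ times the normalized slope measured in Ref.~\cite{shashkin}. For $b>1$, Eq.~(\ref{main}) reproduces the known single-band result \cite{DH04},
\begin{equation}
A_\infty=\frac{2W_1(1)}{[1+a(1)]\,\Gamma_\infty}.
\end{equation}

Near $B_s$ the natural variable is $\delta=g\mu_B(B_s-B)/T$. Since $\mu_+=1-x$ to exponential accuracy, Eq.~(\ref{eq}) reduces to
\begin{equation}
\eta+\lambda L=\delta ,
\label{eta}
\end{equation}
again with $\lambda=1$, whose solution is $e^\eta=(\sqrt{1+4e^\delta}-1)/2$. For $\delta$ bounded above, Eqs.~(\ref{main}) and (\ref{kink}) give the scaling law
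\begin{equation}
\frac{\sigma(T,B)}{\sigma(0,B_s)}=1-t\,[A_\infty-KL-MS]+O(t^{3/2}).
\label{scal}
\end{equation}
The sample enters only through the three constants $A_\infty$, $K$, and $M$, while $L$ and $S$ are universal functions of $\delta$. At $B=B_s$ the minority fugacity is the inverse golden ratio, and $f_0=(3-\sqrt5)/2$. The coefficient at the saturation field is therefore
\begin{equation}
A_s=A_\infty-KL_*-MS_*,\qquad L_*=\ln\frac{1+\sqrt5}2=0.4812\ldots,
\label{As}
\end{equation}
where a star denotes the value at $\delta=0$. Equations (\ref{bS}) and (\ref{bSt}) give
\begin{equation}
0.6478<S_*<0.7177,\qquad 0.3307<\tilde S_*<0.3575 .
\label{num}
\end{equation}
The term $KL_*$ contains the extra screening by excited minority spins, the mechanism discussed in Ref.~\cite{DH05}. The term $MS_*$ is the current carried by those spins. In the strong screening limit ($a=0$, $w$ constant) we have $K=M=1$, so the minority current is the larger of the two effects.

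We now specialize to a layer of zero thickness with impurities in a plane at distance $d\ge0$. Then $a=su$ and $w\propto e^{-\ell u}$, where $s=2k_0/q_1$ and $\ell=4k_0d$. Our main conclusion is the following.

{\it For every $s\ge0$ and $\ell\ge0$, the minimum of $A(t,b)$ over all $b\ge0$ tends to $A_s$ as $t\to0$, and every minimizing field satisfies $g\mu_B|B-B_s|=o(T)$. With $A_0$ the coefficient at $B=0$,}
\begin{equation}
A_0\ge2A_\infty,\qquad A_s<A_\infty-\tfrac12L_* .
\label{order}
\end{equation}
The proof has three ingredients.

The first is that $K\ge1/2$. Put $V=W_1/(1+su)$ and $h(u)=\int_0^uV$, with $u=\sin\phi$. Integration by parts gives $\int V\cos^2\!\phi\,d\phi=\int uh\,d\phi$, so Eq.~(\ref{K}) becomes
\[
K\Gamma_\infty=\av{h/u+V-W_1+uW_1'/2}.
\]
Let $X=su$ and $y=\ell u$. Using $e^{y(1-v)}\ge1+y(1-v)$, we have
\[
\frac h{uW_1}=(1+X)^2\int_0^1\frac{e^{y(1-v)}\,dv}{(1+Xv)^3}\ge\frac{2+X}2+\frac{y(1+X)}2 .
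\]
Since $uW_1'/W_1=-y-2X/(1+X)$, it follows that
\begin{equation}
K\Gamma_\infty\ge\Big\langle W_1\Big[\frac12+\frac{(1-X)^2}{2(1+X)}+\frac{yX}2\Big]\Big\rangle\ge\frac{\Gamma_\infty}2 .
\label{Khalf}
\end{equation}
This proves the second inequality in Eq.~(\ref{order}).

The second ingredient is that two degenerate bands are always at least as metallic as the polarized gas. Write $A_\infty=\alpha(s,\ell)$, where
\begin{equation}
\frac2{\alpha(s,\ell)}=(1+s)\Big\langle e^{\ell(1-u)}\Big(\frac{1+s}{1+su}\Big)^2\Big\rangle .
\label{alpha}
\end{equation}
The function $\alpha$ decreases in both arguments. Since $p\ge P_j$ throughout the integral defining $\Gamma_j$,
\begin{equation}
\frac{c_j}{x_j/\Gamma_j}\ge\frac{\alpha(s\sqrt{x_j}/P_j,\ \ell\sqrt{x_j})}{x_jP_j}\ge A_\infty .
\label{two}
\end{equation}
The last step uses $P_j\ge1$ and $x_jP_j\le1$, the latter because $2x_-\le1$ and $P_+\le1+x_-/x_+$. Hence $(c_++c_-)/\sigma^0\ge A_\infty$ for all $x>0$. At $B=0$ the first inequality in Eq.~(\ref{two}) is an equality and $\Phi=1$. Thus $A_0=2\alpha(s/\sqrt8,\ell/\sqrt2)\ge2A_\infty$.

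The third ingredient concerns the crossover. For $0\le\lambda\le1$, with $\eta$ given by Eq.~(\ref{eta}), the functions
\begin{equation}
G_1(\delta)=L-\frac{\pos\delta}{1+\lambda},\qquad G_2(\delta)=S-(1+\lambda)\pos\delta
\end{equation}
both have a strict global maximum at $\delta=0$. For $G_1$ this is immediate, since $dL/d\delta=f_0/(1+\lambda f_0)$ lies strictly between $0$ and $1/(1+\lambda)$.

For $G_2$, let $D=\partial_\epsilon+\partial_\eta$. Integration by parts in Eq.~(\ref{S}) gives
\[
\frac{dS}{d\eta}=\int_0^\infty|f'|\Big[\frac1\gamma+\frac{2\lambda\epsilon}{\gamma^2}\Big\langle\frac{DP}{(1+\lambda P)^3}\Big\rangle\Big]d\epsilon,\qquad
DP=\int_0^1(1-\varrho)|f'(\epsilon\varrho)|\,dv\ge0 .
\]
Thus $S$ is strictly increasing, which settles $\delta<0$. The uniformity of $\varrho$ gives $\epsilon\av{DP}\le f_0-f(\epsilon)$. Using also $1/\gamma\le(1+\lambda f_0)^2$ and $d\delta/d\eta=1+\lambda f_0$, we find for $\eta\le0$, where $f_0\le1/2$,
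\[
\frac{dS}{d\delta}\le f_0(1+\lambda f_0)+\lambda f_0^2(1+\lambda f_0)^3\le\frac12+\frac{35}{32}\lambda<1+\lambda .
\]
This settles $\delta>0$ up to $\eta=0$. For $\eta>0$, Eq.~(\ref{bS}) with $Q\le\lambda(2+\lambda)$ gives
\[
G_2\le(1+\lambda)(L-\eta)-\lambda(2+\lambda)f_0<(1+\lambda)\ln2-\lambda\le\ln2-0.30\lambda .
\]
At $\delta=0$, on the other hand, $\eta=-\lambda L\ge-\lambda\ln2$ and $0.38<f_0\le1/2$. Convexity of $L(\eta)$ gives $L\ge\ln2+\eta/2\ge\ln2-0.35\lambda$. Also $L-f_0\ge f_0^2/2>0.07$ and $Q/(1+\lambda f_0)^2\ge\lambda$. Equations (\ref{bS}) and (\ref{bSt}) then give $G_2(0)\ge2L-\tilde S\ge\ln2-0.28\lambda$. This exceeds every value of $G_2$ with $\eta>0$.

To finish the proof, take any sequence $(t,b)$ with $t\to0$, and pass to a subsequence along which $\delta$ has a finite or infinite limit. If $\delta\to-\infty$, Eq.~(\ref{scal}) gives $A\to A_\infty$. If $\delta\to+\infty$, then $\Psi\to1$, and $x$ differs from its $t=0$ value by $t(L-\eta)/2=o(t)$. Equations (\ref{main}) and (\ref{two}), with the Lipschitz continuity of $\sigma^0$, give $\liminf A\ge A_\infty$. This case includes all weak fields. If the limit $\delta$ is finite, Eqs.~(\ref{kink}) and (\ref{scal}) give
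\begin{equation}
A\to A_\infty-KG_1(\delta)-MG_2(\delta)\ge A_s ,
\label{dip}
\end{equation}
with equality only at $\delta=0$. Since $A_s<A_\infty$, the statement follows.

The location of the minimum used only $K\ge0$ and $\inf_x(c_++c_-)/\sigma^0>A_s$. Both hold with room to spare in the strong screening limit, and both quantities depend continuously on $w$, $a$, and their first derivatives. For any fixed confinement and impurity profile satisfying our assumptions, that limit is approached as $n\to0$. The minimum is therefore at $B_s$ for quasi-2D layers as well, at sufficiently low density.

For $d=0$ all the constants are elementary. Let $I_n=\int_0^{\pi/2}(1+s\sin\phi)^{-n}d\phi$. Then, with analytic continuation for $s\ge1$,
\begin{gather*}
I_1=\frac{\arccos s}{\sqrt{1-s^2}},\qquad I_2=\frac{I_1-s}{1-s^2},\qquad I_3=\frac{3I_2-I_1-s}{2(1-s^2)},\\
M=\frac{4(\pi/2-2I_1+I_2)}{\pi s^2},\qquad
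K=\frac{(1+s^2)I_3-4I_2+5I_1-\pi}{\pi/2-2I_1+I_2},\qquad
A_\infty=\frac2{(1+s)^3M}.
\end{gather*}
Table~\ref{tab} lists values of these expressions. It also lists $A_<=A_\infty+4M$, which follows from Eq.~(\ref{main}) on taking first $t\to0$ and then $b\to1$ from below.

\begin{table}
\caption{The coefficient $E\,d\ln\rho/dT$ at $T\to0$ for a thin layer with in-plane impurities. Intervals are the analytic bounds from Eq.~(\ref{num}), rounded outward. The last column is the collision-dominated value at $B_s$ derived in Sec.~IV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$s$&$K$&$M$&$A_0$&$A_<$&$A_s$&$A_\infty$&$\tilde A_s$\\ \hline
0&1&1&4&6&$(0.80,0.88)$&2&$(0.88,0.92)$\\
0.2&0.798&0.733&3.66&4.51&$(0.66,0.73)$&1.58&$(0.68,0.73)$\\
1&0.527&0.302&2.71&2.04&$(0.35,0.38)$&0.83&$(0.70,0.80)$\\
2&0.592&0.147&2.02&1.09&$(0.11,0.13)$&0.50&$(1.49,1.68)$\\
3&0.794&0.088&1.59&0.71&$(-0.09,-0.08)$&0.36&$(2.77,3.08)$\\
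\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{order}) establishes the ordering $A_0>A_\infty>A_s$ found numerically in Ref.~\cite{DH05}, for every screening strength and spacer. The solution also qualifies that picture in two ways. First, zero field is not in general the most metallic case. For strong screening $A_<>A_0$, because the small minority Fermi surface is very sensitive to temperature. This enhancement requires $t\ll1-b\ll1$. Second, the ordering concerns signed coefficients. By Eq.~(\ref{alpha}), $A_0$ and $A_\infty$ tend to zero as $s$ or $\ell$ grows, while $A_s<A_\infty-0.24$. For sufficiently weak screening or remote doping, the temperature dependence at $B_s$ therefore has the insulating sign, and its magnitude is the {\it largest} of the three. No localization is involved. For $d=0$, Table~\ref{tab} shows a sign change between $s=2$ and $s=3$.

\section{Discussion}

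Equation (\ref{model}) treats the spin bands as parallel conductors. Electron-electron collisions transfer momentum between them, an effect that has been studied with a single relaxation time \cite{HD06}. At $B_s$ it can be bounded without any model for the collision integral.

Let ${\cal C}$ be any linearized collision operator, of any strength and temperature dependence, that is symmetric, nonnegative, and conserves total momentum. Let $(\cdot,\cdot)$ be the scalar product weighted by $-\partial f_j/\partial\epsilon$ and summed over spins. Normalize the velocity component $v_x$ so that $(v_x,v_x)=x_++x_-=1$. The standard variational principle \cite{ziman} states that
\[
\sigma_{\cal C}=\max_\chi\,\big[2(v_x,\chi)-(\chi,(\Gamma+{\cal C})\chi)\big].
\]
Dropping ${\cal C}$ gives an upper bound. The trial function $\chi\propto v_x$, which ${\cal C}$ annihilates, gives a lower bound:
\begin{equation}
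\Big[\sum_j\overline{\xi_j\Gamma(\xi_j)}\Big]^{-1}\le\sigma_{\cal C}\le\sigma .
\end{equation}
The two sides are the usual collision-dominated and collisionless limits, so neither can be improved in general. The fluctuation estimate before Eq.~(\ref{deg}) gives $\overline{\xi_+\Gamma}=x_+^2/\sigma_++O(t^2)$. The argument for Eq.~(\ref{nondeg}) gives $\overline{\xi_-\Gamma}=t\,w(0)\tilde S_*+O(t^{3/2})$ at $B_s$. Hence, {\it for arbitrary collisions, the coefficient at $B_s$ satisfies}
\begin{equation}
A_s-O(\sqrt t)\le A\le\tilde A_s+O(\sqrt t),\qquad
\tilde A_s=A_\infty-(K+2)L_*+\tilde S_*/M .
\end{equation}
For $b>1$ the two bounds agree to order $t$, so $A_\infty$ is unaffected.

The dip at $B_s$ thus survives all collisions if $M(K+2)>\tilde S_*/L_*$. The right side lies between 0.68 and 0.75. For $d=0$, Eq.~(\ref{K}) gives
\[
M(K+2)=\frac4\pi\int_0^{\pi/2}\frac{1+\sin^2\phi}{(1+s\sin\phi)^3}\,d\phi .
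\]
This decreases with $s$. It equals $12/5\pi>0.76$ at $s=1$ and is below 0.39 at $s=2$. {\it For $s\le1$ the dip persists at any collision strength, whereas for $s\ge2$ the collision-dominated coefficient at $B_s$ exceeds $A_\infty$.} In the latter case the slow minority electrons scatter so strongly from impurities that they brake the whole fluid.

Exchange is also important near $B_s$, because the RPA lets minority electrons repel one another at short range regardless of the Pauli principle. We include it through static local fields. Add a symmetric interaction $F_{jk}(u)/\nu$, independent of $t$ and $x$, so that the self-consistent impurity potentials obey $U_j=U_{\rm bare}-\sum_k(a^{-1}+F_{jk})p_kU_k$. Solving these two equations gives spin-dependent kernels
\begin{equation}
W_\pm=w\left[\frac{1+(F_{\mp\mp}-F_{+-})\,p_\mp}{p_++p_-+F_a\,p_+p_-+a\det(\delta_{jk}+F_{jk}p_k)}\right]^2,
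\label{lf}
\end{equation}
where $F_a=F_{++}+F_{--}-2F_{+-}$. We assume that the $F_{jk}$ are twice continuously differentiable, and that the numerator and denominator are positive for $u\le\sqrt2$, $1/10\le p_+\le1$, and $0\le p_-\le1$.

The derivation of Eqs.~(\ref{deg}) and (\ref{nondeg}) used only the smoothness and positivity of the kernel. It therefore applies here, with $\partial W_j/\partial p_k$ replacing $\partial_pW$. The majority band gives
\[
A_\infty=-\frac{\partial_{p_+}W_+|_{u=1}}{\Gamma_\infty},\qquad
K=-1+\frac{\av{u\,\partial_uW_+-u^{-2}\partial_{p_-}W_+}}{2\Gamma_\infty},\qquad \Gamma_\infty=\av{W_+},
\]
all evaluated at $p_+=1$ and $p_-=0$. At $u=0$ and $p_+=1$, the minority kernel is $w_-/(1+\lambda p_-)^2$, where
\[
\lambda=1+F_a(0),\qquad w_-=w(0)[1+F_{++}(0)-F_{+-}(0)]^2 .
\]
Transferring a fraction $x$ of the electrons to the minority band raises its edge by $F_a(0)x$ relative to the majority edge. The equilibrium condition is then Eq.~(\ref{eta}) with the same $\lambda$, where $\delta$ contains the actual saturation field and the bare $g$ factor. Thus {\it the scaling law (\ref{scal}) holds with static exchange and correlation}, with $M=\Gamma_\infty/w_-$, and its shape depends on the single parameter $\lambda$, which we take in $[0,1]$. At $T=0$ the slope in Eq.~(\ref{kink}) becomes $K+(1+\lambda)^2M$, and $x=g\mu_B(B_s-B)/[(1+\lambda)E]$. Equation (\ref{dip}) follows as before, so the minimum within the crossover stays at $B_s$ whenever $K\ge0$.

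For a single valley, $\lambda$ is known. Zala, Narozhny, Aleiner, and Fal'ko showed that the Landau parameters satisfy $F_{--}=-(1+F_{++}-2F_{+-})$ as $x\to0$, provided the polarized liquid is stable and the minority mass is positive [Eq.~(8c) of Ref.~\cite{ZNAF}]. Local fields consistent with this identity have $\lambda=0$, and so $S=L=\ln(1+e^\delta)$. The constants $K$ and $M$ then enter only through their sum, which is fixed by the magnetoconductance $\Lambda=-\partial_B\sigma(0,B)$ just below $B_s$. Restoring $k_B$, and writing $\sigma_\infty(T)$ for the conductivity of the fully polarized gas, we obtain
\begin{equation}
\sigma(T,B)-\sigma_\infty(T)=\Lambda\,\frac{k_BT}{g\mu_B}\ln\big[1+e^{g\mu_B(B_s-B)/k_BT}\big]+O(T^{3/2}).
\label{free}
\end{equation}
In particular, as $T\to0$,
\begin{equation}
\frac{d\sigma}{dT}\Big|_{B_s}-\frac{d\sigma_\infty}{dT}=\ln2\;\frac{k_B\Lambda}{g\mu_B}.
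\label{ln2}
\end{equation}
The disorder, the form factors, and the remaining local fields have all dropped out. Scaling with the bare Zeeman energy is familiar from the thermodynamics of dilute quantum gases \cite{SSS}, and Eq.~(\ref{free}) is a transport version of it. In the RPA the number $\ln2$ is replaced by $2(KL_*+MS_*)/(K+4M)$, which lies between 0.45 and 0.48 for strong screening. This ratio therefore offers a direct test of the role of exchange. We have derived Eq.~(\ref{ln2}) for static local fields only. The dynamical corrections of Ref.~\cite{ZNA}, which modify $A_\infty$, are not included.

For a Si MOSFET with $n=1.5\times10^{11}$ cm$^{-2}$, $g_v=2$, $m=0.19m_e$, and $\kappa=7.7$, one has $s\approx0.2$. In the thin-layer RPA, Table~\ref{tab} gives $A_\infty/A_0\approx0.43$, close to the measured ratio of about 0.5 \cite{shashkin}. It also gives $A_s/A_0\approx0.19$, and collisions hardly change $A_s$ at this value of $s$. The RPA thus accounts for a fivefold suppression at $B_s$, but not for complete flatness. The comparison is only indicative. Our expansion requires $T\ll E$, with a range that shrinks when $s$ or $\ell$ is large, and the Boltzmann description requires $T$ to exceed the disorder broadening of the minority band edge.

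\section{Conclusion}

We have solved the screening theory of in-plane magnetotransport to first order in temperature, uniformly in the field [Eq.~(\ref{main})]. For a thin layer with any screening strength and spacer, and for dilute quasi-2D layers, the relative temperature coefficient has its global minimum at the saturation field, with the value (\ref{As}). The coefficient can be larger just below $B_s$ than at zero field, and it becomes negative at $B_s$ for weak screening or remote doping. For strong screening the dip survives arbitrary electron-electron collisions. With static exchange in a single-valley system, its depth is fixed by the zero-temperature magnetoconductance through Eq.~(\ref{ln2}), which can be tested without fitting parameters.

\end{document}
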